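# Homological projective duality for rank 3 bundles on a curve of genus 2 and the Coble cubic

Claude

*Autonomous unpublished manuscript*

## Introduction

The aim of this paper is to lift to derived categories the duality, conjectured by Dolgachev and proved by Ortega, between the Coble cubic and the sextic attached to rank 3 bundles on a curve of genus 2. We first recall the classical statements.

Let $C$ be a smooth complex projective curve of genus 2, with Jacobian $J$, and let $\Theta\subset J^1=\mathrm{Pic}^1(C)$ be the theta divisor. Put $V=H^0(J^1,3\Theta)$, $\mathbb P=|3\Theta|$ and $\check{\mathbb P}=|3\Theta|^*$, so that $J^1\subset\check{\mathbb P}\simeq\mathbb P^8$.

**Theorem 1** (Coble; see [Be], [Ba]). *Exactly one $J[3]$-invariant cubic $\mathcal C\subset\check{\mathbb P}$ is singular along $J^1$. It is smooth outside $J^1$.*

Let $M=\mathcal{SU}_C(3)$. The theta map $\theta:M\to\mathbb P$ is a double cover branched along a sextic $\mathcal B$.

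**Theorem 2** (Ortega [O]). *The hypersurfaces $\mathcal B$ and $\mathcal C$ are projectively dual.*

Nguyen [N] gave a second proof. Rains and Sam [RS] extended the result to characteristic different from 2, and the surrounding geometry is developed in [BMT] and [ABGR].

Kuznetsov's *homological* projective duality [K] is a stronger relation, which compares the derived categories of all pairs of orthogonal linear sections. It requires resolving both sides. Let $\mathcal U$ be the universal bundle over the stack of semistable bundles, and let $w$ be a Weierstrass point. Let $\Lambda$ be the direct image of $\mathcal End(\mathcal U_w)$ on $M$. This algebra is a noncommutative crepant resolution of $M$, and it is Azumaya of degree 3 on the stable locus (§1.2). We write $(j)$ for the twist by $\theta^*\mathcal O(j)$, and $\{j\}$ for the twist by $\mathcal O_{\check{\mathbb P}}(j)$.

**Theorem 3.** *For every $C$, the resolution $(M,\Lambda)$ is homologically projectively dual to a noncommutative resolution of the Coble cubic. More precisely:*

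*a) The bundle $\mathcal U$ embeds $D^b(C)$ in $D^b(M,\Lambda)$, with image $\mathcal A$. There is an exceptional $\Lambda$-module $\mathcal E$, with support $\theta^{-1}(\mathcal B)$, and a Lefschetz decomposition*
$$D^b(M,\Lambda)=\langle \mathcal A,\mathcal E,\ \mathcal A(1),\mathcal E(1),\ \mathcal A(2),\mathcal E(2),\ \mathcal A(3),\ \mathcal A(4),\ \mathcal A(5)\rangle .$$

*b) Its homological projective dual is $\check{\mathbb P}$-linearly equivalent to $D^b(\mathcal C,\Lambda^\natural)$, where*
$$\Lambda^\natural=\mathcal End_{\mathcal C}(\mathcal O_{\mathcal C}\oplus\mathcal F^*)$$
*has finite global dimension, and $\mathcal F$ is a rank 3 sheaf on $\mathcal C$ with a resolution $0\to\mathcal O\{-1\}^9\to\mathcal O^9\to\mathcal F\to0$. The object dual to $\mathcal E$ is $\mathcal O_{\mathcal C}$.*

For a subspace $L\subset V$, put $M_L=\theta^{-1}\mathbb P(L)$ and $\mathcal C_L=\mathcal C\cap\mathbb P(L^\perp)$.

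**Corollary 4.** *Let $L$ be base point free, of dimension $3\le k\le6$, with $\mathbb P(L^\perp)\not\subset\mathcal C$. Let $\mathrm{Ku}(\mathcal C_L)\subset\mathrm{Perf}(\mathcal C_L)$ be the left orthogonal of $\mathcal O\{k-6\},\dots,\mathcal O\{-1\}$. Then*
$$\mathrm{Perf}(M_L,\Lambda)=\langle\, \mathrm{Ku}(\mathcal C_L),\ k-3\text{ copies of }D^b(C)\,\rangle .$$
*In particular, for general $L$ of dimension 3, the Kuznetsov component of the cubic fourfold $\mathcal C_L$ is the derived category of the K3 surface $M_L$, twisted by the Brauer class of $\Lambda$.*

*Remarks.* 1) The proof does not use Theorem 2. We recover it in §2.7 from the case $\dim L=1$.

2) The closest earlier result I know is the homological projective duality for the Segre cubic threefold, due to Beckmann and Belmans [BB]. Resolutions such as $\Lambda$ belong to the framework of Špenko and Van den Bergh [ŠV]; for rank 2 bundles see [ST]. Cubic fourfolds were related to K3 surfaces of degree 2 with a 3-torsion Brauer class in [AHTV], through sextic del Pezzo fibrations. We do not compare the two constructions.

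*Sketch of the proof.* The Coble cubic is read off from the determinant of Higgs fields. This gives an exact sequence relating three $\Lambda$-modules on every hyperplane section $M_x$ with $x\notin\mathcal C$. From it we deduce that the three modules are exceptional, mutually orthogonal, and permuted by twisting modulo $\mathcal A$. The dual of $\mathcal E$ then has endomorphism algebra $\mathcal O_{\mathcal C}$. Restriction to planes shows that the decomposition is full, and identifies the dual category away from $J^1$. One more object generates it along $J^1$.

*Organization.* Chapter 1 collects background. Chapter 2 proves Theorem 3. Chapter 3 contains an independent cohomology computation used in that proof.

# 1. Preliminaries

## 1.1. The theta map

Let $f:C\to\mathbb P^1$ be the hyperelliptic cover, $\iota$ its involution, $W=w_1+\dots+w_6$ its ramification divisor, and $K$ the canonical bundle. The following facts are in [DN], [BNR], [La] and [O, §§2.1–2.3].

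The variety $M$ is normal and Gorenstein of dimension 8. Its Picard group is generated by $\mathcal L=\theta^*\mathcal O(1)$, with $\omega_M=\mathcal L^{-6}$ and $H^0(\mathcal L)=V^*$. A point $\xi\in J^1\subset\check{\mathbb P}$ corresponds to the divisor $\{h^0(E\otimes\xi)>0\}$. The covering involution is $\sigma:E\mapsto\iota^*E^*$. Its fixed divisor $R\simeq\mathcal B$ has an anti-invariant equation $\rho\in H^0(\mathcal L^3)$.

The stable loci $M^s$ and $R^s$ are smooth, and $\Sigma=M\setminus M^s$ is irreducible of dimension 5. Hence $R$ is normal and irreducible. The group $J[3]$ acts projectively on $V$ with nondegenerate commutator pairing. This action is irreducible, so no hyperplane contains $\theta(\Sigma)$.

For $x\in\check{\mathbb P}$ we write $M_x$ for the hyperplane section, and $Y|_x$ for the cone of $x:Y(-1)\to Y$.

## 1.2. The algebra $\Lambda$

Let $\pi:\mathfrak M\to M$ be the stack of semistable $SL_3$-bundles, so that $\Lambda=\pi_*\mathcal End(\mathcal U_w)$. Its non-stable locus has codimension 2. Put $\mathcal X=D^b(M,\Lambda)$.

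**Lemma 1.1.** *The algebra $\Lambda$ is maximal Cohen–Macaulay and has finite global dimension. The category $\mathcal X$ is smooth and proper, with Serre functor $(-6)[8]$.*

*Proof.* Let $E=\bigoplus E_i^{\oplus m_i}$ be polystable, with $E_i$ of rank $r_i$. Then $\dim\mathrm{Ext}^1(E_i,E_j)=r_ir_j+\delta_{ij}$. The same formula holds for simple modules over the free algebra on two generators. By Luna's slice theorem, $(M,\Lambda)$ is therefore étale locally isomorphic to the trace algebra of two generic traceless $3\times3$ matrices. That algebra is Cohen–Macaulay [V] and has finite global dimension [LV].

The algebra $\Lambda\boxtimes\Lambda^{op}$ also has finite global dimension, because its simple modules are external products. This gives smoothness. The trace identifies $\Lambda$ with its dual on $M^s$, hence everywhere by reflexivity. This gives the Serre functor. ∎

The functor $-\otimes^{\mathbf L}_\Lambda\mathcal U_w$ embeds $\mathcal X$ in $D^b(\mathfrak M)$, and its right adjoint $\pi_*\mathcal Hom(\mathcal U_w,-)$ is exact. Locally projective modules correspond to the vector bundles which, locally over $M$, are summands of some $\mathcal U_w^{\oplus n}$. This condition can be tested on the representations of the stabilizers at polystable points.

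It holds for $R\Gamma(C,\mathcal U\otimes T)$ when $T$ is a line bundle of large degree. Such bundles generate $D^b(C)$, so we obtain a functor
$$\Phi:D^b(C)\to\mathcal X,\qquad T\mapsto R\Gamma(C,\mathcal U\otimes T).$$
We denote its left and right adjoints by $\Phi^*$ and $\Phi^!$.

Let $\varsigma$ be the involution $E\mapsto E^*$ of $\mathfrak M$. Then $DY=\varsigma^*Y^\vee$ is an anti-equivalence of $\mathcal X$, and
$$D(Y(j))=(DY)(-j),\qquad D\Phi(T)=\Phi(T^\vee\otimes K[1]).\tag{1}$$

## 1.3. Homological projective duality

We use the enhanced linear categories of [P], and write $\mathrm{Hom}^\bullet$ for the total graded Hom. Let $i:\mathcal H\hookrightarrow M\times\check{\mathbb P}$ be the universal hyperplane section, which is a $\mathbb P^7$-bundle over $M$. For objects of $D^b(\mathcal H,\Lambda)$, let $\mathbf{Hom}\in D^b(\check{\mathbb P})$ be the direct image of $R\mathcal Hom_\Lambda$. For objects pulled back from $\mathcal X$,
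$$\mathbf{Hom}(Y,Y')=\mathrm{Cone}\big(\mathrm{Hom}^\bullet(Y(1),Y')\otimes\mathcal O\{-1\}\to\mathrm{Hom}^\bullet(Y,Y')\otimes\mathcal O\big).\tag{2}$$

Suppose given a Lefschetz decomposition $\mathcal X=\langle\mathcal A_0,\mathcal A_1(1),\dots,\mathcal A_5(5)\rangle$, with $\mathcal A_0\supset\dots\supset\mathcal A_5$. Its *homological projective dual* is the smooth and proper category
$$\mathcal X^\natural=\{\mathcal G\in D^b(\mathcal H,\Lambda):\ \mathbf{Hom}(\mathcal A_j(j),\mathcal G)=0\text{ for }1\le j\le5\}.$$
Let $\gamma$ be the left adjoint of its inclusion. For $\mathcal G,\mathcal G'\in\mathcal X^\natural$, relative Serre duality reads
$$\mathbf{Hom}(\mathcal G',\mathcal G)^\vee=\mathbf{Hom}(\gamma(\mathcal G(5)),\mathcal G')\{1\}[7].\tag{3}$$

Let $\mathfrak a_n$ be the right orthogonal of $\mathcal A_{n+1}$ in $\mathcal A_n$, and let $\mathfrak a'_n$ be the projection of $\mathfrak a_n(n+1)$ to $\mathcal A_0$. Put $\mathcal D_j=\gamma\langle\mathfrak a'_0,\dots,\mathfrak a'_{7-j}\rangle$.

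**Theorem 1.2** ([K, Theorem 6.3]; [P, §§7–8] in this generality). *The functor $\gamma$ is fully faithful on $\mathcal A_0$. For $L\subset V$ of dimension $k$, the base changes have decompositions with a common component $\mathcal T_L$:*
$$\mathrm{Perf}(M_L,\Lambda)=\langle\mathcal T_L,\ \mathcal A_{9-k}(1),\dots,\mathcal A_5(k-3)\rangle,$$
$$\mathcal X^\natural_{\mathbb P(L^\perp)}=\langle\mathcal D_7\{k-8\},\dots,\mathcal D_k\{-1\},\ \mathcal T_L\rangle .$$

# 2. Proof of the main theorem

## 2.1. The Coble cubic and Higgs fields

Let $\iota$ act on $K=f^*\mathcal O(1)$ by the pull-back linearization, which is the opposite of its action on differentials. All sections of $K$ and $K^2$ are then invariant. We have $H^0(K^3)=H^0(\mathcal O(3))\oplus\mathbb Cy$, where $y$ is anti-invariant with divisor $W$. The involution $\sigma$ acts on $T^*M^s$ by $(E,\phi)\mapsto(\iota^*E^*,\iota^*\phi^t)$.

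For $\phi\in T_E^*M=H^0(\mathrm{End}_0E\otimes K)$, let $h(\phi)$ be the coefficient of $y$ in $\det\phi$. If $x\in V^*$ vanishes at $E$, put $\phi_x=dx\in T^*_EM\otimes\mathcal L$. The descent in the next proof is the symmetric analogue of the one used in [RS, §4] for the alternating trace form.

**Lemma 2.1.** *We have $h(\phi_x)=\rho(E)F(x)$, where $F$ is an equation of $\mathcal C$. If $x\notin\mathcal C$, then $\phi_x$ vanishes nowhere on $M^s_x$, and both $M^s_x$ and $R^s\cap M_x$ are smooth.*

*Proof.* The function $h$ is $\sigma$-anti-invariant, so it gives an anti-invariant section of $\theta^*S^3T_{\mathbb P}$. This section is $\rho F$, with $F\in H^0(S^3T_{\mathbb P}(-3))=S^3V$. The Hitchin map is dominant [BNR], so $F\ne0$. By construction $F$ is $J[3]$-invariant up to scalars.

Let $x=\xi\in J^1$, and let $E\in M_x$ be general. Then $\phi_x$ is the traceless part of $u=s\otimes t$, where $s\in H^0(E\otimes\xi)$ and $t\in H^0(E^*\otimes K\xi^{-1})$. The derivative of $\det$ at $\phi_x$, in a traceless direction $\psi$, is
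$$\mathrm{tr}(\phi_x^2\psi)=\tfrac13\,\mathrm{tr}(u)\,\mathrm{tr}(u\psi),$$
which is $\iota$-invariant. So $dF_x$ vanishes on the hyperplane $\theta(E)^\perp$. Varying $E$ gives $dF_x=0$. By Theorem 1, $F$ defines $\mathcal C$.

On the smooth variety of pairs $(E,x)$ with $E\in M^s_x$, the function $h(\phi_x)$ vanishes to order at least 3 wherever $\phi_x=0$. As $\rho$ vanishes to order at most 1, we get $F(x)=0$ at such a point. Finally, at a point of $R^s$ the covector $\phi_x$ is $\sigma$-invariant. If it is nonzero, it is therefore nonzero on the tangent space of $R$. ∎

## 2.2. Three modules

Exchanging the two factors splits a bundle on $\mathbb P^1\times\mathfrak M$ into eigenbundles of rank 9:
$$f_*(\mathcal U^*\otimes\iota^*\mathcal U^*)=N^+\oplus N^-.$$
Put $N^\pm_j=N^\pm\otimes\mathcal O_{\mathbb P^1}(j)$. Sections of $N^+$ are symmetric at the Weierstrass points, and those of $N^-$ are skew there. Since $\wedge^2\mathcal U^*=\mathcal U$, we have
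$$0\to N^+_{-3}\xrightarrow{\,y\,}N^-\to\textstyle\bigoplus_i\mathcal U_{w_i}\to0.\tag{4}$$
By Riemann–Roch and (4), $N^+$ and $N^-$ have degrees $-9$ and $-18$ on $\mathbb P^1$. Duality for $f$ gives $(N^-)^*=\varsigma^*N^+_3$. With $pr$ the projection to $\mathfrak M$, define
$$P=pr_*N^-_2,\qquad P'=R^1pr_*N^+_{-1},\qquad \tilde\ell=R^1pr_*N^-_1 .$$
By semistability, $P$ and $P'$ are vector bundles of rank 9 whose formation commutes with base change. Sequence (4) gives
$$0\to P\to\Phi(\mathcal O_W)\to P'\to0.\tag{5}$$
This sequence splits locally over $M$, so $P$ and $P'$ are locally projective objects of $\mathcal X$. Moreover $DP=P'$.

Let $E$ be stable. If $E\notin R$, then $H^0(N^+)$ and $H^1(N_1^-)=H^0(\varsigma^*N^+)^*$ vanish. If $E\in R$, then $H^0(E^*\otimes\iota^*E^*)$ is spanned by a nondegenerate form $q$. As the rank is odd, $q$ is symmetric at the Weierstrass points. Both spaces are then identified with $\mathbb Cq$, the second by pairing with $q^{-1}$.

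The determinant of $R\Gamma(C,\mathcal U^*\otimes\iota^*\mathcal U^*)$ is $\mathcal L^{-6}$. The fibres $N^\pm|_t$ have trivial determinant, so (4) gives $\det Rpr_*N^\pm_j=\mathcal L^{-3}$ for all $j$. Thus $R^1pr_*N^+$ and $\tilde\ell$ are locally cokernels of square matrices with determinant $\rho$. Beilinson's resolution on $\mathbb P^1$ gives exact sequences
$$\begin{aligned}&0\to N^+\xrightarrow{\alpha}\mathcal O(-1)\boxtimes P'\to\mathcal O\boxtimes R^1pr_*N^+\to0,\\ &0\to\mathcal O(-1)\boxtimes P\xrightarrow{\beta}N^-_1\to\mathcal O(-2)\boxtimes\tilde\ell\to0,\end{aligned}\tag{6}$$
with $\det\alpha=\det\beta=\rho$ up to units.

The third module is $\ell=\pi_*\mathcal Hom(\mathcal U_w,\tilde\ell)$. By adjunction, $\mathrm{Hom}^\bullet(Y,\ell)=\mathrm{Hom}^\bullet_{\mathfrak M}(Y,\tilde\ell)$ for $Y\in\mathcal X$.

**Lemma 2.2.** *The module $\ell$ is maximal Cohen–Macaulay on $R$.*

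*Proof.* Let $j:M^s\hookrightarrow M$. The sheaf $\tilde\ell$ is pure of codimension 1, so $\ell\subset j_*j^*\ell$. The fibre $N^-|_{f(w)}$ contains $S^2\mathcal U_w^*$, which maps to $\tilde\ell$ by (6). Over $R^s$ this map is contraction with $q^{-1}$.

Send $X\in\mathcal End(\mathcal U_w)$ to the composite
$$\mathcal U_w=\wedge^2\mathcal U^*_w\xrightarrow{X^t\otimes1-1\otimes X^t}S^2\mathcal U_w^*\to\tilde\ell .$$
This defines an $\mathcal O_M$-linear map $\Lambda/\rho\Lambda\to\ell$. Over $R^s$ it kills the $q$-self-adjoint endomorphisms and is an isomorphism on the skew-adjoint ones.

Now $\Lambda/\rho\Lambda$ is Cohen–Macaulay and $\Sigma$ has codimension 2 in $R$. So $\Lambda/\rho\Lambda=j_*j^*(\Lambda/\rho\Lambda)$, and its map to $j_*j^*\ell$ is a split surjection. Hence $\ell=j_*j^*\ell$ is a direct summand of $\Lambda/\rho\Lambda$ as an $\mathcal O_R$-module. ∎

## 2.3. An exact sequence on hyperplane sections

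Put $e_0=\ell(1)$, $e_1=P$ and $e_2=P'(-1)$.

**Proposition 2.3.** *For every $x\notin\mathcal C$ there is an exact sequence*
$$0\to e_2|_x\to e_1|_x\to e_0|_x\to0.\tag{7}$$

*Proof.* We first work over $M_x^s$, with $\phi=\phi_x$. The operator
$$A=\phi^t\otimes1-1\otimes\iota^*\phi^t$$
anticommutes with the exchange of factors. It therefore maps $N^+\otimes\mathcal L^{-1}$ to $N_1^-$.

Over $f(p)$, with $p\notin W$, its determinant is the resultant of the characteristic polynomials of $\phi(p)$ and $\phi(\iota p)$. These monic cubics differ by the constant $\pm2h(\phi)y(p)$. By Lemma 2.1, $\det A$ is $\rho^3$ times a unit there.

Along $R$, the $\sigma$-invariance of $\phi$ says that $A(q)=0$. Since $q$ generates $\ker(\alpha|_R)$, the map $A$ factors through $\alpha$. Every map from $\mathcal O(-1)\boxtimes P'(-1)$ to $N_1^-$ factors through $\beta$, by the definition of $P$. So
$$A=\beta\circ\bar A\circ\alpha,\qquad \bar A:P'(-1)|_x\to P|_x,$$
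and $\det\bar A$ is $\rho$ times a unit. The cokernel $Q$ of $\bar A$ is thus a line bundle on the smooth divisor $\{\rho=0\}$, and $\ker(\bar A|_R)=Q(-3)$.

Along $R$, the element $(\phi^t\otimes1)q$ lies in $H^0(N_1^+)\otimes\mathcal L$ and is killed by $A$. It does not lie in $H^0(K)q\otimes\mathcal L$, because $\phi$ is nonzero and traceless. Its image under $\alpha$ is therefore nowhere zero. That image is killed by $\bar A$, since $\beta$ induces the identity $P\to H^0(N^-_2)$. Hence $\ker(\bar A|_R)\simeq\tilde\ell(-2)$, and $Q\simeq\tilde\ell(1)$.

This proves (7) over $M^s_x$. By Lemma 1.1, $\bar A$ extends to an injective map of $\Lambda$-modules on $M_x$. Its cokernel and $\ell(1)|_x$ are both Cohen–Macaulay of dimension 6. They agree outside $\Sigma\cap M_x$, which has dimension 4, so they are isomorphic. ∎

## 2.4. The residual category

The following proposition is proved in Chapter 3.

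**Proposition 2.4.**

*i) $\Phi$ is fully faithful, and its image $\mathcal A$ satisfies $\mathrm{Hom}^\bullet(\mathcal A(j),\mathcal A)=0$ for $1\le j\le5$.*

*ii) $\mathrm{Hom}^\bullet(\mathcal A(j),-)$ kills $P$ and $\ell$ for $j=0,1,2$. Likewise $\mathrm{Hom}^\bullet(P(j),-)$ kills $\mathcal A$, $P$ and $\ell$ for $j=1,2$.*

*iii) $\mathrm{Hom}^\bullet(P,P)=\mathbb C$ and $\mathrm{Hom}^\bullet(P,\ell)=\mathbb C[-1]$.*

*iv) $\mathrm{Hom}^\bullet_{\mathfrak M}(\mathcal U_p,N^-|_t\otimes\mathcal L)=\mathbb C^9$, in degree 0, for all $p\in C$ and $t\in\mathbb P^1$.*

Put $\mathcal Q=\langle\mathcal A,\dots,\mathcal A(5)\rangle^\perp$, and fix $x\notin\mathcal C$.

**Lemma 2.5.** *The objects $e_0,e_1,e_2$ lie in $\mathcal Q$.*

*Proof.* By ii) and Serre duality, $\mathrm{Hom}^\bullet(\mathcal A(j),P)=0$ for $j=0,1,2,4,5$. By (5),
$$\mathrm{Hom}^\bullet(\mathcal A(j),P')=\mathrm{Hom}^\bullet(\mathcal A(j),P)[1]\qquad(1\le j\le5).$$
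The functor $\mathrm{Hom}^\bullet(\mathcal A(1),-)$ kills $e_1|_x$ and $e_0|_x$, hence also $e_2|_x$. This says that $\mathrm{Hom}^\bullet(\mathcal A(3),P')\simeq\mathrm{Hom}^\bullet(\mathcal A(2),P')=0$. So $e_1\in\mathcal Q$.

Applying $D$ to $\mathrm{Hom}^\bullet(\mathcal A,P)=0$ gives $\mathrm{Hom}^\bullet(P',\mathcal A)=0$, that is, $\mathrm{Hom}^\bullet(\mathcal A(6),P')=0$. So $e_2\in\mathcal Q$.

Now (7) shows that $\mathrm{Hom}^\bullet(\mathcal A(j),e_0)$ is independent of $j\in[0,5]$. It vanishes for $j=1$. ∎

Let $\mathbb L$ and $\mathbb R$ be the left and right mutations through $\mathcal A$. By Serre duality, $\langle\mathcal Q,\mathcal A\rangle=\langle\mathcal A,\mathcal Q(1)\rangle$. So, as in [KS], $\mathsf rY=\mathbb L(Y(1))$ is an autoequivalence of $\mathcal Q$. The cone of $Y(j)\to\mathsf r^jY$ is generated by $\mathcal A,\dots,\mathcal A(j-1)$. Hence
$$\mathrm{Hom}^\bullet(\mathsf r^jY,Y')=\mathrm{Hom}^\bullet(Y(j),Y')\qquad(Y,Y'\in\mathcal Q,\ 0\le j\le6).\tag{8}$$

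**Lemma 2.6.** *We have $\Phi^!(P(1))=G[1]$, where $G$ is a vector bundle on $C$ of rank 9 and degree 6.*

*Proof.* For fixed $p$, the spaces in iv) form a vector bundle of rank 9 on $\mathbb P^1$. Its twist by $\mathcal O(1)$ is acyclic, because $\mathrm{Hom}^\bullet(\mathcal U_p,\ell(1))=0$. So it is $\mathcal O(-2)^9$, and $\mathrm{Hom}^\bullet(\mathcal U_p,P(1))=\mathbb C^9$ in degree 0. This shows that $G$ is a vector bundle of rank 9.

For $\xi\in J^1$, put $c(t)=\chi(\Phi\xi,P(t))$. The complex $(\Phi\xi)^\vee\otimes P$ is a sheaf of generic length 9 on a divisor of $|\mathcal L|$. Since $\mathcal L^8=2$, the leading term of $c$ is $18t^7/7!$. By Lemma 2.5, $c$ vanishes at $0,-1,\dots,-5$. So
$$c(t)=\binom{t+5}{6}\Big(\frac{18}{7}t+c_0\Big),\qquad c(1)=c(-6)+18 .$$
By Serre duality and (5), $c(-6)=\chi(P,\Phi\xi)=\chi(\mathcal O_W,\xi)=-6$. Therefore $12=c(1)=18-\deg G$. ∎

Let $I$ be the kernel of the surjection $P(1)\to\ell(2)|_x$ given by (7).

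**Lemma 2.7.** *There is an exact sequence $0\to e_2\to\Phi(\mathcal O_W)\to I\to0$.*

*Proof.* Let $H$ be the fibre product of $P(1)\to P(1)|_x$ and $P'\to P'|_x\xrightarrow{\bar A}P(1)|_x$. It fits into exact sequences
$$0\to P\to H\to P'\to0,\qquad 0\to P'(-1)\to H\to P(1)\to\ell(2)|_x\to0 .$$
The group $\mathrm{Ext}^1(P',P)=\mathrm{Hom}(P,P)$ is spanned by the class of (5). So it suffices to show that $P'$ is not a summand of $H$.

For $j=1,2,4,5$, the functor $\mathrm{Hom}^\bullet(P(j),-)$ kills $P$ and $P'$, by ii), Serre duality and (5). For $j=2$ it kills $H$ and $P(1)$ but, by iii), not $\ell(2)|_x$. Hence $\mathrm{Hom}^\bullet(P(3),P')\ne0$. For $j=3$ it kills $P'(-1)$, $P(1)$ and $\ell(2)|_x$, and hence $H$. ∎

**Proposition 2.8.** *We have $\mathsf re_2=e_1[1]$, $\mathsf re_1=e_0[1]$ and $\mathsf re_0=e_2[2]$.*

*Proof.* The first formula is (5). For the other two, consider
$$u:P(1)\to\ell(2)|_x\to\ell(1)[1]$$
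and the functor $\Omega=\Phi^!\mathbb R$. This functor kills $\mathcal A$. It equals $\Phi^!$ on $\mathcal Q(1)$, and $\Phi^*[-1]$ on $\mathcal Q$. We shall show that $\Omega(u)$ is an isomorphism.

*Step 1: two subsheaves of a bundle on $C$.* Since $e_2=D(P(1))$, formula (1) gives $\Phi^*e_2=G^*\otimes K$. By Lemma 2.7, $\Omega I=G^*\otimes K$. Hence $\Omega(\ell(2)|_x)=B[1]$ for an extension
$$0\to G\to B\to G^*\otimes K\to0 .$$

Next, $\Phi^!I=\mathcal O_W$ and $\Phi^!\ell(1)=0$. So $\Omega(\ell(2))=\Phi^!(\ell(2)|_x)=G'[1]$, where $G'$ is an extension of $\mathcal O_W$ by $G$. This sheaf has rank 9 and degree 12. It is torsion free, because $\mathrm{Ext}^{-1}(\mathcal U_p,\ell(2))=0$.

Finally, $\Phi^*$ kills $P(1)$ and $\ell(2)$. So
$$\Omega(\ell(1)[1])=\Phi^*\ell(1)=\Phi^*I=\mathrm{Cone}(G^*\otimes K\to\mathcal O_W),$$
which outside $W$ is concentrated in degree $-1$. The map $G'\to B$ induced by $\ell(2)\to\ell(2)|_x$ is therefore injective. Thus $\Omega(u)[-1]$ is the natural map $G\to B/G'$, whose kernel is $G\cap G'$.

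*Step 2: the Heisenberg group.* We have $G'\not\subset G$, because $\deg G'>\deg G$. As $G$ is saturated in $B$, the sheaf $G\cap G'$ has rank less than 9. In particular $u\neq0$, so $u$ spans $\mathrm{Ext}^1(P(1),\ell(1))$.

Tensoring bundles by $\eta\in J[3]$ preserves $P$, $\ell$ and $\mathcal L$, and sends $\Phi(T)$ to $\Phi(T\otimes\eta)$. It preserves $u$ up to a scalar. So at a general point $p$, the fibre of $G\cap G'$ is stable under the projective action of $J[3]$ on $G|_p\simeq\mathrm{Hom}(\mathcal U_p,P(1))$.

On $\mathcal Hom(\mathcal U_p,P)$ this action is given by trivializing the line $\eta|_p$ and the line bundle $\mathrm{Nm}_f\,\eta$, and these operations commute. The commutator pairing on $G|_p$ is therefore that of $\mathcal L$, which is nondegenerate. So the 9-dimensional representation $G|_p$ is irreducible, and $G\cap G'=0$.

Now $G'\to G^*\otimes K$ is an injection between bundles of rank 9 and degree 12, hence an isomorphism. Thus $B=G\oplus G'$, and $\Omega(u)$ is an isomorphism.

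*Step 3: conclusion.* Let $0\to\ell(1)\to Y\to P(1)\to0$ be the extension with class $u$. It is not split, $\ell(1)$ is its torsion submodule, and both ends have only scalar endomorphisms. So $Y$ is indecomposable.

Since $\Omega Y=0$, we have $\mathbb RY\in\mathcal A^\perp$, so the triangle $\mathbb RY\to Y\to\Phi\Phi^*Y$ splits. As $\Phi^!Y=G[1]\ne0$, we conclude that $Y\in\mathcal A$. Thus $\mathbb Lu$ is an isomorphism, which is the second formula.

It follows that $\mathbb L(\ell(2)|_x)=\mathbb L(P(1))\oplus\mathbb L(\ell(2))$. Hence $\mathbb L(\ell(2))=\mathbb LI[1]=e_2[2]$ by Lemma 2.7. ∎

By (8) and Proposition 2.4, $\mathrm{Hom}^\bullet(\mathsf r^jP,P)$ equals $\mathbb C,0,0$ for $j=0,1,2$. So $e_0,e_1,e_2$ are exceptional and mutually orthogonal. The Serre functor of $\mathcal Q$ is $\mathsf r^{-6}[8]$, again by (8), and it fixes each $e_n$. We obtain a completely orthogonal decomposition
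$$\mathcal Q=\langle e_0\rangle\oplus\langle e_1\rangle\oplus\langle e_2\rangle\oplus\mathcal Z,\qquad \mathsf r\mathcal Z=\mathcal Z .$$
We prove in §2.6 that $\mathcal Z=0$.

## 2.5. The dual of $\mathcal E$

Put $\varepsilon_n=e_n(1)$ and $\mathcal E=\varepsilon_0=\ell(2)$. We have $\mathcal X=\langle\mathcal A,\mathcal Q(1),\mathcal A(1),\dots,\mathcal A(5)\rangle$. Modulo $\mathcal A(1),\dots,\mathcal A(j)$, the object $\varepsilon_n(j)$ equals $(\mathsf r^je_n)(1)$. In particular $\mathcal E(1)$ and $\mathcal E(2)$ become $\varepsilon_2[2]$ and $\varepsilon_1[3]$. So $\mathcal X$ has the Lefschetz decomposition
$$\mathcal A_0=\langle\mathcal A,\mathcal E,\mathcal Z(1)\rangle,\qquad\mathcal A_1=\mathcal A_2=\langle\mathcal A,\mathcal E\rangle,\qquad\mathcal A_3=\mathcal A_4=\mathcal A_5=\mathcal A .$$
Its dual $\mathcal X^\natural$ is the right $\mathbf{Hom}$-orthogonal of $\varepsilon_1,\varepsilon_2,\mathcal A(1),\dots,\mathcal A(5)$. Put $\mathcal K=\gamma\mathcal E$.

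**Proposition 2.9.** *We have $\mathbf{Hom}(\mathcal K,\mathcal K)=\mathcal O_{\mathcal C}$. For $\mathcal G\in\mathcal X^\natural$,*
$$\mathbf{Hom}(\mathcal G,\mathcal K)^\vee=\mathbf{Hom}(\mathcal K,\mathcal G)\{3\}[-1].\tag{9}$$

*Proof.* By (2), $\mathbf{Hom}(\mathcal A(j),\varepsilon_n)=0$ for $1\le j\le5$. By (2), (8) and Proposition 2.8, the only nonzero $\mathbf{Hom}(\varepsilon_m,\varepsilon_n)$ are
$$\mathbf{Hom}(\varepsilon_n,\varepsilon_n)=\mathcal O,\quad \mathbf{Hom}(\varepsilon_2,\varepsilon_1)=\mathbf{Hom}(\varepsilon_1,\varepsilon_0)=\mathcal O\{-1\},\quad\mathbf{Hom}(\varepsilon_0,\varepsilon_2)=\mathcal O\{-1\}[-1].$$
So $\mathcal K$ is obtained by mutating $\varepsilon_0$ through $\varepsilon_1$ and then through $\varepsilon_2$. It has a filtration with factors
$$\varepsilon_0,\qquad\varepsilon_1\{-1\}[1],\qquad\varepsilon_2\{-2\}[2].\tag{10}$$
Hence $\mathbf{Hom}(\mathcal K,\mathcal K)=\mathbf{Hom}(\varepsilon_0,\mathcal K)$ is the cone of a cubic form $F':\mathcal O\{-3\}\to\mathcal O$.

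Let $x\notin\mathcal C$. By (7), the restriction of $\mathcal K$ to $M_x$ is generated by the restrictions of $\varepsilon_1$ and $\varepsilon_2$. It is also right orthogonal to them, so it vanishes. Therefore $F'(x)\neq0$. Since $\mathcal C$ is an irreducible cubic, $F'$ is an equation of $\mathcal C$.

By Proposition 2.8, $\gamma$ kills $\varepsilon_0(5)$ and $\varepsilon_1(5)$, and sends $\varepsilon_2(5)$ to $\mathcal K[6]$. So $\gamma(\mathcal K(5))=\mathcal K\{-2\}[8]$, and (9) follows from (3). ∎

By Morita theory we get a fully faithful $\check{\mathbb P}$-linear functor
$$\Psi=-\otimes^{\mathbf L}_{\mathcal O_{\mathcal C}}\mathcal K:\ \mathrm{Perf}(\mathcal C)\to\mathcal X^\natural .$$
It extends to quasi-coherent complexes, with right adjoint $\mathbf{Hom}(\mathcal K,-)$.

## 2.6. Sections by planes

**Proposition 2.10.** *We have $\mathcal Z=0$, and $\Psi$ is an equivalence over $U=\check{\mathbb P}\setminus J^1$.*

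*Proof.* The cubic is smooth over $U$, so there the right adjoint of $\Psi$ takes perfect values. By (9), the left and right orthogonals of the image of $\Psi$ coincide. We get a completely orthogonal $U$-linear decomposition
$$\mathcal X^\natural_U=\mathrm{Perf}(\mathcal C\cap U)\oplus\mathcal N .$$
By (2) and (8), the pull-back of $\mathcal Z(1)$ lies in $\mathcal X^\natural$, and over $U$ it lies in $\mathcal N$.

The nonzero categories $\mathfrak a_n$ are among $\mathfrak a_0=\mathcal Z$, $\mathfrak a_2=\langle e_2\rangle$ and $\mathfrak a_5=\mathcal A$. We have $\mathfrak a'_0=\mathcal Z(1)$ and $\mathfrak a'_2=\langle\mathcal E\rangle$. Hence
$$\mathcal D_3=\mathcal D_4=\mathcal D_5=\langle\mathcal Z(1),\mathcal K\rangle,\qquad\mathcal D_6=\mathcal D_7=\mathcal Z(1).\tag{11}$$

Let $L$ be base point free of dimension 3, so that $\mathbb P(L^\perp)\subset U$. A $\mathbb P^5$ contained in $\mathcal C$ would meet its singular locus, so $\mathcal C_L$ is a cubic fourfold. Let $\mathcal N_L$ be the base change of $\mathcal N$ to $\mathbb P(L^\perp)$. Theorem 1.2 and (11) give
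$$\mathrm{Perf}(M_L,\Lambda)=\mathrm{Ku}(\mathcal C_L)\oplus\mathcal N',\qquad\mathcal N_L=\langle\mathcal Z(1)\{-5\},\dots,\mathcal Z(1)\{-1\},\mathcal N'\rangle .$$

The category $\mathrm{Ku}(\mathcal C_L)$ is nonzero. Otherwise the Hilbert polynomial of $\mathcal C_L$, which has degree 4, would satisfy a linear recurrence of order 3.

On the other hand, $\mathrm{Perf}(M_L,\Lambda)$ is indecomposable. Indeed, the Koszul complex gives $H^0(M_L,\Lambda)=\mathbb C$, by Proposition 2.4 i) and the vanishing of $\mathrm{Ext}^6(\mathcal U_w(6),\mathcal U_w)=\mathrm{Ext}^2(\mathcal U_w,\mathcal U_w)^*$. So the generators $\Lambda(j)$ are indecomposable, and consecutive ones are linked by nonzero maps. Therefore $\mathcal N'=0$.

Now restrict objects of $\mathcal N_L$ to $M_L\times\mathbb P(L^\perp)\subset\mathcal H$, and push them forward to $M_L$. This functor kills $\mathcal Z(1)\{-j\}$ for $1\le j\le5$, hence all of $\mathcal N_L$. But it sends the pull-back of $Z\in\mathcal Z(1)$ to the derived restriction $Z|_{M_L}$. So $Z|_{M_L}=0$.

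Every divisor of $|3\Theta|$ belongs to a base point free net, so the surfaces $M_L$ cover $M$. Hence $\mathcal Z=0$, and then $\mathcal N_L=0$. The spaces $\mathbb P(L^\perp)$ cover $U$, so $\mathcal N=0$. ∎

This proves Theorem 3 a).

## 2.7. The dual category along $J^1$

Fix $p\in C\setminus W$, and put $\mathcal K'=\gamma\,\mathcal U_p$. In §2.4 we found that $\Phi^!\varepsilon_n$ is $G'[1]$, $G[1]$, $\mathcal O_W$ for $n=0,1,2$. So (2) and (10) give
$$\mathcal F:=\mathbf{Hom}(\mathcal K',\mathcal K)=\mathrm{Cone}(\mathcal O\{-1\}^9\to\mathcal O^9).$$
This is a module over $\mathcal O_{\mathcal C}$, so the map is injective and its determinant is a multiple of $F^3$. Thus $\mathcal F$ is a maximal Cohen–Macaulay sheaf of rank 3 on $\mathcal C$. By (9), $\mathbf{Hom}(\mathcal K,\mathcal K')=\mathcal F^*$.

Let $\mathcal S$ be the category of quasi-coherent complexes $\mathcal G$ of $\Lambda$-modules on $\mathcal H$ which are right $\mathbf{Hom}$-orthogonal to $\mathcal E$ and to $\mathcal A_j(j)$ for $1\le j\le5$. It is the kernel of $\mathbf{Hom}(\mathcal K,-)$ on the ind-completion of $\mathcal X^\natural$. By Theorem 3 a), it consists of those $\mathcal G$ for which $i_*\mathcal G=\Phi(T)$, with $T\in D_{qc}(C\times\check{\mathbb P})$.

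**Lemma 2.11.** *i) The cohomology sheaves of an object of $\mathcal S$ lie in $\mathcal S$. On $\mathcal S$, the functor $\mathbf{Hom}(\mathcal K',-)$ is t-exact and kills no nonzero object.*

*ii) If $\mathcal G\in\mathcal S$ is a coherent sheaf, then $\mathbf{Hom}(\mathcal G,\mathcal K')\in D^{\ge3}$.*

*Proof.* i) Let $T^j$ be the cohomology sheaves of $T$, and let $\Phi^0,\Phi^1$ be the two cohomology functors of $\Phi$. There are exact sequences
$$0\to\Phi^1(T^{j-1})\to i_*H^j(\mathcal G)\to\Phi^0(T^j)\to0 .$$
The equation of $\mathcal H$ kills the middle term. It is a nonzerodivisor on $\mathcal U\otimes T^j$, which is locally pulled back from $C\times\check{\mathbb P}$, and hence on $\Phi^0(T^j)$. So $\Phi^0(T^j)=0$ for all $j$. Consequently $i_*H^{j+1}(\mathcal G)=\Phi(T^j[1])$, and $H^{j+1}(\mathcal G)\in\mathcal S$.

It also follows that $T^j$ has no nonzero subsheaf supported on $\{p\}\times\check{\mathbb P}$. Therefore
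$$\mathbf{Hom}(\mathcal K',H^{j+1}(\mathcal G))=\mathrm{Cone}\big(T^j\to T^j\otimes\mathcal O_C(p)\big)$$
is a sheaf. If it vanishes, then $T^j$ is a direct image from $(C\setminus p)\times\check{\mathbb P}$. Since $C\setminus p$ is affine, this gives $\Phi^1(T^j)=0$.

ii) The cone of $i^*i_*\mathcal G\to\mathcal G$ is $\mathcal G(-1)\{-1\}[2]$, and $\gamma$ kills $(i^*i_*\mathcal G)(j)$ for $1\le j\le5$. So $\gamma(\mathcal G(5))=\mathcal G\{-5\}[10]$, and (3) gives
$$\mathbf{Hom}(\mathcal G,\mathcal K')=\mathbf{Hom}(\mathcal K',\mathcal G)^\vee\{-6\}[3].$$
By i) and Proposition 2.10, $\mathbf{Hom}(\mathcal K',\mathcal G)$ is a sheaf supported on $J^1$. As $J^1$ has codimension 6, the dual of this sheaf lies in $D^{\ge6}$. ∎

*Proof of Theorem 3 b).* Complete the counit to a triangle
$$\Psi(\mathcal F^*)\to\mathcal K'\to\mathcal G .$$
Then $\mathcal G\in\mathcal S$ is bounded above, with coherent cohomology. By Lemma 2.11 i),
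$$\mathrm{Hom}(\mathcal G,\tau_{>0}\mathcal G)=\mathrm{Hom}(\mathcal K',\tau_{>0}\mathcal G)=0,$$
so $\mathcal G\in D^{\le0}$.

Apply $\mathbf{Hom}(\mathcal K',-)$ to the triangle. The outer terms are $\mathcal F\otimes^{\mathbf L}_{\mathcal O_{\mathcal C}}\mathcal F^*$ and $\mathbf{Hom}(\mathcal K',\mathcal G)$, both in $D^{\le0}$. Hence $\mathbf{Hom}(\mathcal K',\mathcal K')\in D^{\le0}$.

Now apply $\mathbf{Hom}(-,\mathcal K')$:
$$\mathbf{Hom}(\mathcal G,\mathcal K')\to\mathbf{Hom}(\mathcal K',\mathcal K')\to R\mathcal Hom_{\mathcal C}(\mathcal F^*,\mathcal F^*).$$
The first term lies in $D^{\ge3}$, by Lemma 2.11 ii) and the boundedness of $\mathcal K'$. Therefore $\mathbf{Hom}(\mathcal K',\mathcal K')=\mathcal End_{\mathcal C}(\mathcal F^*)$.

The natural map $\mathbf{Hom}(\mathcal K',\mathcal K)\to\mathcal Hom_{\mathcal C}(\mathcal F^*,\mathcal O_{\mathcal C})$ is a map of reflexive sheaves which is bijective over $U$, so it is an isomorphism. Altogether, $\mathbf{Hom}(\mathcal K,-)$ identifies the relative endomorphism algebra of $\mathcal K\oplus\mathcal K'$ with $\Lambda^\natural$.

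By Lemma 2.11 i), no nonzero object of the ind-completion of $\mathcal X^\natural$ is right orthogonal to $\mathcal K\oplus\mathcal K'$. So this object generates $\mathcal X^\natural$ over $\check{\mathbb P}$, and $\mathcal X^\natural\simeq\mathrm{Perf}(\mathcal C,\Lambda^\natural)$. Since $\mathcal X^\natural$ is smooth, $\Lambda^\natural$ is a perfect bimodule, and so has finite global dimension. ∎

*Proof of Corollary 4.* Base point freeness means that $\mathbb P(L^\perp)\subset U$. Apply Theorem 1.2, Proposition 2.10 and (11). ∎

*Deduction of Theorem 2.* Take $\dim L=1$, with $\mathbb P(L)\notin\mathcal B$. By Theorem 1.2, $\mathrm{Perf}(\mathcal C_L,\Lambda^\natural)$ decomposes into copies of $D^b(C)$ and exceptional objects. It is therefore saturated, so every coherent $\Lambda^\natural$-module on $\mathcal C_L$ is perfect. Hence $\mathcal C_L$ is smooth outside $J^1$. This proves $\mathcal C^*\subset\mathcal B$. The Chern class computation of [O, §2.4] shows that $\mathcal C^*$ is a hypersurface, and $\mathcal B$ is irreducible. So $\mathcal C^*=\mathcal B$. ∎

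# 3. Cohomology of tautological bundles

We prove Proposition 2.4. We combine Teleman's Borel–Weil–Bott theorem with the Harder–Narasimhan stratification, as Xu and Yau do in rank 2 [XY].

Let $\mathfrak{Bun}$ be the stack of all $SL_3$-bundles. Say that a bundle has *type $(a,b)$* if it is a tensor product of $a$ factors $\mathcal U_{p_i}$ and $b$ factors $\mathcal U^*_{q_j}$. The points need not be distinct.

## 3.1. Vanishing

**Lemma 3.1.** *Let $T$ have type $(1,1)$, $(3,0)$, $(0,3)$ or $(2,2)$, and let $k\ge-2$. Then*
$$H^\bullet(\mathfrak M,T\otimes\mathcal L^k)=H^\bullet(\mathfrak{Bun},T\otimes\mathcal L^k).$$
*For type $(1,1)$ this also holds when $k=-3$.*

*Proof.* Consider an unstable stratum, with slopes $\mu_1\ge\mu_2\ge\mu_3$ of sum zero. Let the associated rational cocharacter act with weight $\mu$ on the graded piece of slope $\mu$. By [TW, §1], the local cohomology of a vector bundle along the stratum vanishes if its tensor product with the determinant of the normal bundle has only negative weights.

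By Riemann–Roch, that determinant has weight
$$-\sum_{i<j}(\mu_i-\mu_j)(\mu_i-\mu_j+1)=-3\sum\mu_i^2-2(\mu_1-\mu_3),$$
and $\mathcal L$ has weight $-\sum\mu_i^2$. The weights in question are thus at most
$$\big[a\mu_1-b\mu_3-2(\mu_1-\mu_3)\big]-(k+3)\sum\mu_i^2 .$$
For the four types, the bracket equals $\mu_3-\mu_1$, $\mu_3-\mu_2$, $\mu_2-\mu_1$ and $0$. It is never positive, and it is negative in the first case. ∎

**Lemma 3.2.** *For $T$ of any type and $k=-1,-2,-3$, we have $H^\bullet(\mathfrak{Bun},T\otimes\mathcal L^k)=0$.*

*Proof.* Choose $z\in C$ distinct from the points occurring in $T$. Let $\mathfrak{Bun}_d$ classify bundles with determinant $\mathcal O(dz)$, and put $\mathcal L_d=(\det R\Gamma)^{-1}$. The stack of modifications $E'\subset E$ of colength one at $z$ is a $\mathbb P^2$-bundle over both $\mathfrak{Bun}_d$ and $\mathfrak{Bun}_{d-1}$. The two pull-backs of $T$ agree.

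The bundle $\mathcal L_d=\mathcal L_{d-1}\otimes(E/E')^{-1}$ has degree 1 on the fibres of the second projection. This settles $k=-1,-2$. For $k=-3$ it gives
$$H^n(\mathfrak{Bun}_d,T\otimes\mathcal L_d^{-3})=H^{n-2}(\mathfrak{Bun}_{d-1},T\otimes\mathcal L_{d-1}^{-3}),$$
and we iterate until the cohomological degree is negative. ∎

For $k\ge0$ we use Teleman's theorem [T], which says the following. Attach irreducible representations, of highest weights $\lambda_i$, to distinct points, and let $\delta$ be the half sum of the positive roots. Consider the tensor product of the associated bundles with $\mathcal L^k$ on $\mathfrak{Bun}$. Its cohomology vanishes if some $\lambda_i+\delta$ lies on an affine wall of level $k+3$. Otherwise, move each $\lambda_i+\delta$ into the fundamental alcove. The cohomology is then the space of conformal blocks for the resulting weights, placed in degree the total number of walls crossed.

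For $k=0$, the representations of highest weights $(0,0)$, $(1,1)$, $(3,0)$, $(0,3)$ each contribute a line, in degrees $0,1,2,2$ respectively. The weight $(2,2)$ contributes nothing, nor does any weight with nontrivial central character. With Lemma 3.1, this gives for our four types:

$(*)$ *$H^\bullet(\mathfrak M,T)$ vanishes unless, at each point of $C$, the numbers of factors $\mathcal U$ and $\mathcal U^*$ are congruent modulo 3. It lies in degrees $[0,2]$, and in degrees $[0,1]$ for type $(1,1)$. The space $H^0$ consists of the invariant tensors.*

For $k=1$, the weights $(0,2)$, $(1,1)$ and $(0,3)$ contribute nothing. So exactly one irreducible summand of a bundle $T$ of type $(0,3)$ contributes. By the Verlinde formula, $H^\bullet(\mathfrak M,T\otimes\mathcal L)=\mathbb C^9$ in degree 0.

The fibre $N^-|_{f(p)}$ is $\mathcal U^*_p\otimes\mathcal U^*_{\iota p}$ if $p\notin W$, and an extension of $\wedge^2\mathcal U_p^*$ by $S^2\mathcal U_p^*$ otherwise. So we have proved iv).

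The objects of $\mathcal A$, and also $P$ and $\tilde\ell$, are obtained by integrating the families $\mathcal U$ and $N^-$. By base change, Lemmas 3.1 and 3.2 therefore give ii) for $j=1,2$, and the vanishing in i) for $j=1,2,3$. The cases $j=4,5$ of i) follow by Serre duality.

## 3.2. The curve and its symmetric square

We use the criterion of Bondal and Orlov [BO] in the following form.

**Lemma 3.3.** *Let $S$ be a smooth projective variety of dimension $d$, and let $\mathcal V$ be a vector bundle on $S\times\mathfrak M$. Assume that:*

- *$\mathrm{Hom}^\bullet(\mathcal V_s,\mathcal V_{s'})=0$ for $s\ne s'$;*
- *$\mathrm{Hom}(\mathcal V_s,\mathcal V_s)=\mathbb C$, and $\mathrm{Ext}^n(\mathcal V_s,\mathcal V_s)=0$ for $n>d$;*
- *the Kodaira–Spencer map is injective at a general point.*

*Then $\mathcal V$ defines a fully faithful functor $D^b(S)\to D^b(\mathfrak M)$.*

*Proof.* Let $\mathcal W$ be the perfect complex on $S\times S$ with fibres $\mathrm{Hom}^\bullet(\mathcal V_s,\mathcal V_{s'})$. It has amplitude $[0,d]$ and support of codimension $d$. So $\mathcal W^\vee$ is a Cohen–Macaulay sheaf, locally generated by one element. The identity of $\mathcal V$ gives a surjection $\mathcal W^\vee\to\mathcal O_\Delta$. By the last hypothesis it is generically bijective, and hence it is bijective. Thus $\mathcal W=\Delta_*\omega_S^{-1}[-d]$, which gives full faithfulness by duality on $S$. ∎

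The Kodaira–Spencer class $\kappa_p\in H^1(\mathfrak M,\mathcal End_0\,\mathcal U_p)$ is nonzero for every $p$. To see this, restrict to the family $\eta\oplus\eta^{-1}\oplus\mathcal O$, with $\eta\in J$, and use that the Abel–Jacobi map is an immersion. By $(*)$ and Lemma 3.3, $\Phi$ is fully faithful. This completes i).

Now let $S=C^{(2)}$, and let $\mathcal V$ be the anti-invariant part of the direct image of $\mathcal U^*\boxtimes\mathcal U^*$ from $C^2$. Then $\mathcal V_{p+q}=\mathcal U_p^*\otimes\mathcal U_q^*$ for $p\ne q$, and
$$0\to S^2\mathcal U_p^*\to\mathcal V_{2p}\to\mathcal U_p\to0 .$$
The class of this extension is $\pm(\kappa_p^t\otimes1-1\otimes\kappa^t_p)$. It is nonzero, because $\mathcal End_0\,\mathcal U_p$ is a direct summand of $\mathcal Hom(\wedge^2\mathcal U_p^*,S^2\mathcal U_p^*)$. By $(*)$, it follows that $\mathrm{Hom}(\mathcal U_p,\mathcal V_{2p})=0$.

Consider the perfect complex on $C\times S$ with fibres $\mathrm{Hom}^\bullet(\mathcal U_p,\mathcal V_s)$. It has amplitude $[1,2]$, and it is supported on the curve $s=2p$, which has codimension 2. It therefore vanishes:
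$$\mathrm{Hom}^\bullet(\mathcal U_p,\mathcal V_s)=0\qquad\text{for all }p,s.\tag{12}$$

By (12) and $(*)$, $\mathrm{End}(\mathcal V_{2p})=\mathrm{Hom}(S^2\mathcal U_p^*,\mathcal V_{2p})=\mathbb C$. At $p+q$ with $p\neq q$, the classes $\kappa_p$ and $\kappa_q$ lie in different summands of $H^1(\mathcal End\,\mathcal V_{p+q})$, so the Kodaira–Spencer map is injective. The other hypotheses of Lemma 3.3 follow from $(*)$. Hence $\mathcal V$ defines a fully faithful functor $\Xi:D^b(S)\to D^b(\mathfrak M)$.

The canonical pencil is a curve $Z\simeq\mathbb P^1$ in $S$, with normal bundle $\mathcal O(-1)$, and $\mathcal V|_Z=N^-$. So $P=\Xi(\mathcal O_Z(2))$ and $\tilde\ell=\Xi(\mathcal O_Z(1))[1]$. Formula (12) now gives the case $j=0$ of ii). Finally,
$$\mathrm{Hom}_S^\bullet(\mathcal O_Z,\mathcal O_Z)=\mathbb C,\qquad\mathrm{Hom}_S^\bullet(\mathcal O_Z(2),\mathcal O_Z(1))=\mathbb C[-2],$$
which gives iii). ∎

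# References

[ABGR] D. Agostini, P. Beri, F. Giovenzana, Á. D. Ríos Ortiz, *Coble duality for Jacobian Kummer fourfolds*, arXiv:2505.14490.

[AHTV] N. Addington, B. Hassett, Y. Tschinkel, A. Várilly-Alvarado, *Cubic fourfolds fibered in sextic del Pezzo surfaces*, Amer. J. Math. 141 (2019).

[Ba] W. Barth, *Quadratic equations for level-3 abelian surfaces*, in Abelian Varieties (Egloffstein, 1993), de Gruyter, 1995.

[BB] T. Beckmann, P. Belmans, *Homological projective duality for the Segre cubic*, arXiv:2202.08601.

[Be] A. Beauville, *The Coble hypersurfaces*, C. R. Math. Acad. Sci. Paris 337 (2003).

[BMT] V. Benedetti, L. Manivel, F. Tanturri, *The geometry of the Coble cubic and orbital degeneracy loci*, arXiv:1904.10848.

[BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. reine angew. Math. 398 (1989).

[BO] A. Bondal, D. Orlov, *Semiorthogonal decomposition for algebraic varieties*, arXiv:alg-geom/9506012.

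[DN] J.-M. Drezet, M. S. Narasimhan, *Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques*, Invent. Math. 97 (1989).

[K] A. Kuznetsov, *Homological projective duality*, Publ. Math. IHÉS 105 (2007).

[KS] A. Kuznetsov, M. Smirnov, *On residual categories for Grassmannians*, Proc. London Math. Soc. 120 (2020).

[La] Y. Laszlo, *Local structure of the moduli space of vector bundles over curves*, Comment. Math. Helv. 71 (1996).

[LV] L. Le Bruyn, M. Van den Bergh, *Regularity of trace rings of generic matrices*, J. Algebra 117 (1988).

[N] Q. M. Nguyen, *Vector bundles, dualities, and classical geometry on a curve of genus two*, arXiv:math/0702724.

[O] A. Ortega, *Sur l'espace des modules des fibrés vectoriels de rang 3 sur une courbe de genre 2 et la cubique de Coble*, thesis, Nice, 2003, arXiv:math/0309019.

[P] A. Perry, *Noncommutative homological projective duality*, Adv. Math. 350 (2019).

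[RS] E. Rains, S. Sam, *Vector bundles on genus 2 curves and trivectors*, arXiv:1605.04459.

[ST] E. Sink, J. Tevelev, *Noncommutative resolution of $SU_C(2)$*, arXiv:2405.08891.

[ŠV] Š. Špenko, M. Van den Bergh, *Non-commutative resolutions of quotient singularities for reductive groups*, Invent. Math. 210 (2017).

[T] C. Teleman, *Borel–Weil–Bott theory on the moduli stack of G-bundles over a curve*, Invent. Math. 134 (1998).

[TW] C. Teleman, C. Woodward, *The index formula for the moduli of G-bundles on a curve*, Ann. of Math. 170 (2009).

[V] M. Van den Bergh, *Trace rings of generic matrices are Cohen–Macaulay*, J. Amer. Math. Soc. 2 (1989).

[XY] K. Xu, S.-T. Yau, *Semiorthogonal decomposition of $D^b(\mathrm{Bun}_2^L)$*, arXiv:2108.13353.
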